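\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pb}{\pi_\beta}
\newcommand{\hl}{h_\lambda}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Crit}{\mathcal{Z}}
\newcommand{\Rem}{\mathcal{R}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{An elementary analysis of taming under isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
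Lytras and Sabanis proved a non-asymptotic KL bound for the tamed Langevin
scheme $\mathbf{sTULA}$, for targets with a superlinearly growing log-gradient
that satisfy a Log-Sobolev inequality. We give an elementary proof of this
bound, with the same decay rate and stepsize range and under weaker
assumptions. It rests on Jensen's inequality applied to a single Gaussian step,
and uses no Fokker--Planck equation, no stochastic calculus and no estimates on
the densities of the iterates. We also give short proofs of the two Log-Sobolev
criteria that enter their complexity statement. In the low-temperature
criterion, the threshold on $\beta$ drops from order $d^6$ to order $d$, and the
inverse Log-Sobolev constant from order $\beta^2$ to order $\beta$.
\end{abstract}

\section{Introduction}

Consider the task of minimizing a non-convex function $u:\R^d\to\R$. For large
$\beta$, most of the mass of the Gibbs measure $\pb\propto e^{-\beta u}$ lies
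where $u$ is nearly minimal, so it is enough to draw approximate samples from
$\pb$. This measure is invariant for the Langevin diffusion
\[
dZ_t=-h(Z_t)\,dt+\sqrt{2/\beta}\,dB_t,\qquad h:=\nabla u,
\]
whose Euler discretization is the Unadjusted Langevin Algorithm (ULA).

When $h$ is Lipschitz, Vempala and Wibisono \cite{VW} showed that a Log-Sobolev
inequality for $\pb$ yields KL guarantees for ULA. When $h$ grows
superlinearly, the Euler scheme can diverge \cite{HJK11}. The usual remedy is
to tame the drift \cite{HJK12,Sab}, and it was brought to sampling in
\cite{TULA}. Lytras and Sabanis \cite{LS} joined the two lines of work by
proving a KL bound for a tamed scheme, $\mathbf{sTULA}$, under a Log-Sobolev
inequality. Their proof differentiates the KL divergence along an interpolation
of the iterates, and most of its length goes into justifying that computation.

In this article we prove their theorem without differentiating the divergence.
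Let $Y$ be obtained from $X$ by a drift step and a Gaussian increment. The
conditional entropy of $X$ given $Y$ is at most that of a Gaussian with the same
mean square error. By Tweedie's formula, this error contains the Fisher
information of $Y$ with a negative sign, which is the dissipation that the
Log-Sobolev inequality requires. The argument takes one page
(Section~\ref{sec:key}), and the KL bound is proved in full in
Sections~\ref{sec:mom}--\ref{sec:main}. The theorem in \cite{LS} also covers two
classes of potentials for which the Log-Sobolev inequality is derived instead of
assumed. We treat these in Sections~\ref{sec:PI}--\ref{sec:conv}. No result of
\cite{LS} is used.

\medskip
\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm,
$\|\cdot\|$ for the operator norm of a matrix or tensor, and
$\|X\|_p=(\E|X|^p)^{1/p}$. For a probability measure $\nu\ll\pb$,
\[
H(\nu)=\int\log\frac{d\nu}{d\pb}\,d\nu,\qquad
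I(\nu)=\frac1\beta\int\Big|\nabla\log\frac{d\nu}{d\pb}\Big|^2d\nu ,
\]
and $H(\nu)=\infty$ if $\nu\not\ll\pb$. For a random vector, $H(X)$ and $I(X)$
refer to its law. We set $\Dir(g)=\beta^{-1}\int|\nabla g|^2d\pb$ and
$\Ent(g^2)=\int g^2\log\big(g^2/\!\int g^2d\pb\big)d\pb$. Variances are taken
under $\pb$, and $W_2$ is the quadratic Wasserstein distance. Statements of
\cite{LS} are numbered as in its arXiv version.

\section{Theoretical setting}

\subsection{Functional inequalities and classical results}\label{sec:classical}

\begin{definition}
The measure $\pb$ satisfies $\mathrm{PI}(\varrho)$ if
$\Var(g)\le\varrho^{-1}\Dir(g)$, and $\mathrm{LSI}(\alpha)$ if
$\Ent(g^2)\le2\alpha^{-1}\Dir(g)$, for all $g\in C_c^\infty(\R^d)$.
\end{definition}

Multiplying by cut-offs and using Fatou's lemma extends both inequalities to
$g\in C^1$ with $g,|\nabla g|\in L^2(\pb)$. In particular,
$\mathrm{LSI}(\alpha)$ gives
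\begin{equation}\label{eq:lsi}
2\alpha H(\nu)\le I(\nu)
\end{equation}
whenever $\nu$ has a smooth positive density. This is the normalization of
\cite{LS}, where $\alpha$ is called $C_{LSI}$.

The following standard facts are needed only in
Sections~\ref{sec:PI}--\ref{sec:conv}. The KL bound uses none of them.
\begin{enumerate}
\item[(F1)] \emph{Bakry--\'Emery, Brascamp--Lieb} \cite{BGL,BL}. If
$\nabla^2u\ge mI_d$ on $\R^d$ with $m>0$, then $\pb$ satisfies
$\mathrm{LSI}(m)$. If $\nabla^2u\ge mI_d$ on a ball $U$, then
$\int_Ug^2d\pb\le(m\beta)^{-1}\int_U|\nabla g|^2d\pb$ for smooth $g$ with
$\int_Ug\,d\pb=0$.
\item[(F2)] \emph{Holley--Stroock} \cite{HS}. If $\psi$ is bounded and the Gibbs
measure of $u+\psi$ satisfies $\mathrm{LSI}(\alpha)$, then $\pb$ satisfies
$\mathrm{LSI}(\alpha e^{-\beta(\sup\psi-\inf\psi)})$.
\item[(F3)] \emph{HWI inequality} \cite[Theorem 3]{OV}. If $u\in C^2$,
$\nabla^2u\ge-KI_d$, and $\nu\ll\pb$ and $\pb$ have finite second moments, then
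$H(\nu)\le W_2(\nu,\pb)\sqrt{\beta I(\nu)}+\frac{\beta K}{2}W_2^2(\nu,\pb)$.
\item[(F4)] \emph{Rothaus' lemma} \cite[Section 5.1]{BGL}. For bounded $f$ and
$g=f-\int f\,d\pb$, one has $\Ent(f^2)\le\Ent(g^2)+2\Var(f)$.
\end{enumerate}

\subsection{Assumptions}

Let $u\in C^3(\R^d)$, and let $\theta_0$ be the starting point of the algorithm.
We keep the labels of \cite{LS}.
\begin{enumerate}
\item[\textbf{A1}] For some $L,l>0$ and all $x$,
$\max\{|h(x)|,\|\nabla^2u(x)\|,\|\nabla^3u(x)\|\}\le L(1+|x|^{2l})$.
\item[\textbf{A3}] For some $a,b>0$ and all $x$,
$\langle h(x),x\rangle\ge a|x|^2-b$.
\item[\textbf{A4}] $\theta_0$ has finite moments of all orders.
\item[\textbf{B1}] $\pb$ satisfies $\mathrm{LSI}(\alpha)$ for some $\alpha>0$.
\end{enumerate}

\begin{remark}
These hypotheses follow from those of \cite{LS}. There, A1 also bounds
$\nabla^4u$, and A4 asks for an exponentially decaying density whose logarithm
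has polynomially bounded first and second derivatives. The local Lipschitz
condition A2 of \cite{LS} is not needed separately. Note that A3 gives
$|h(x)|\ge a|x|-b/|x|$, so A1 and A3 together force $2l\ge1$.
\end{remark}

One substitute for B1 is the following group of conditions.
\begin{enumerate}
\item[\textbf{C1}] $\nabla^2u\ge-KI_d$ for some $K>0$.
\item[\textbf{C2}] $\|\nabla^2u\|\le C'(1+|h|)$ for some $C'>0$.
\item[\textbf{C3}] $u$ has exactly one local minimizer $x^*$.
\item[\textbf{C4}] For some $l^*>0$, all eigenvalues of $\nabla^2u$ at critical
points have modulus at least $l^*$.
\end{enumerate}
Under C3 and C4, $\nabla^2u(x^*)\ge l^*I_d$, and at every other critical point
the Hessian has an eigenvalue at most $-l^*$. The other substitute is convexity
at infinity: for some $c_1,c_2,c_3>0$, some $q_1>q_2>0$ and all $x,y$,
\begin{equation}\label{eq:conv}
\langle h(x)-h(y),x-y\rangle\ge
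\big(c_1(|x|^{q_1}+|y|^{q_1})-c_2(|x|^{q_2}+|y|^{q_2})-c_3\big)|x-y|^2 .
\end{equation}

\section{The algorithm}

The scheme $\mathbf{sTULA}$ of \cite{LS}, with stepsize $\lambda$, is
\begin{equation}\label{eq:alg}
\theta_{n+1}=\theta_n-\lambda\hl(\theta_n)+\sqrt{2\lambda/\beta}\,\xi_{n+1},
\qquad
\hl(x)=ax+\frac{h(x)-ax}{1+\sqrt\lambda\,|x|^{2l}} .
\end{equation}
Here the $\xi_n$ are independent standard Gaussian vectors, independent of
$\theta_0$. We denote the law of $\theta_n$ by $\rho_n$. As in \cite{LS}, the
stepsize satisfies
\[
0<\lambda\le\lambda_{\max}:=\min\Big\{1,\frac1{4(2a+4L)^2}\Big\}.
\]
All we use is that $\lambda\le1$ and $a\lambda\le\min\{a,1/(16a)\}\le1/4$.

\section{Main results}

We state the isoperimetric results first, since the sampling theorem refers to
them.

\begin{theorem}\label{thm:PI}
Assume A1 and C2--C4. Suppose that $e^{-\beta u}$ is integrable and that
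$|h(x)|\ge c_H>0$ whenever $|x|\ge R$. Then $\pb$ satisfies
$\mathrm{PI}(l^*/12)$ provided
\[
\beta\ge\beta_0:=\max\Big\{\frac{128}{l^*r^2},\
\frac{l^*+2C'd(1+\delta)}{\delta^2}\Big\},
\]
where $r,\delta>0$ are defined in \eqref{eq:rdelta} and do not depend on
$\beta$.
\end{theorem}

\begin{corollary}\label{cor:LSI}
Assume A1, A3 and C1--C4, and let $\beta\ge\beta_0$. Then B1 holds with
\[
\frac1\alpha=1+\frac{2(1+K)}{a^2}
+\frac{12}{l^*}\Big(1+\frac{2(1+K)(\beta b+d)}{a}\Big)=O(\beta).
\]
\end{corollary}

\begin{theorem}\label{thm:conv}
If $u\in C^2$ satisfies \eqref{eq:conv}, then B1 holds with
$\alpha=e^{-\kappa\beta}$, where $\kappa$ depends only on $c_1,c_2,c_3,q_1,q_2$.
\end{theorem}

The next statement is the main theorem of \cite{LS} (Theorem 5.5 there).

\begin{theorem}\label{thm:main}
Assume A1, A3, A4 and B1. For all $\lambda\le\lambda_{\max}$ and $n\ge0$,
\begin{equation}\label{eq:main}
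H(\rho_n)\le e^{-\frac32\alpha\lambda n}H(\rho_0)
+\frac{\beta\hat C}{\frac32\alpha}\,\lambda,
\qquad
\hat C=C\big(1+\E|\theta_0|^{8l}+(d/\beta)^{4l}\big),
\end{equation}
where $C$ depends only on $a,b,L,l$. Hence, with
$\lambda=\min\{\lambda_{\max},3\alpha\epsilon/(4\beta\hat C)\}$, one has
$H(\rho_n)\le\epsilon$ as soon as
\begin{equation}\label{eq:count}
n\ge\max\Big\{\frac{2}{3\alpha\lambda_{\max}},\
\frac{8\beta\hat C}{9\alpha^2\epsilon}\Big\}\log\frac{2H(\rho_0)}{\epsilon}.
\end{equation}
If B1 is replaced by C1--C4 and $\beta\ge\beta_0$, or by \eqref{eq:conv}, then
for $\epsilon\le1$ the bound in \eqref{eq:count} is
$O\big(\mathrm{poly}(d)\,\epsilon^{-1}\log(2H(\rho_0)/\epsilon)\big)$. The
dependence on $\beta$ is polynomial in the first case and exponential in the
second.
\end{theorem}

As in \cite{LS}, orders of magnitude treat the constants attached to $u$ as
fixed and the moments of $\theta_0$ as polynomial in $d$. The bounds in other
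distances follow as they do there, from Pinsker's inequality
$\|\rho_n-\pb\|_{TV}^2\le H(\rho_n)/2$ and Talagrand's inequality
$W_2^2(\rho_n,\pb)\le2H(\rho_n)/(\alpha\beta)$ \cite{OV}.

\begin{remark}
The count \eqref{eq:count} corrects a slip in \cite{LS}, which prints
$2\beta\hat C(\alpha\epsilon)^{-1}\log(2H(\rho_0)/\epsilon)$ iterations for
$\lambda\le3\alpha\epsilon/(2\beta\hat C)$. Up to rounding, those choices give
$n\lambda\le3\log(2H(\rho_0)/\epsilon)$ whatever $\alpha$ and $\hat C$ are, and
this is too short when $\alpha$ is small. Indeed, take $u=a|x|^2/2$, so that
$\hl=h$, and let $\rho_0\ne\pb$ be a translate of $\pb$. Following the mean gives
$H(\rho_n)\ge(1-a\lambda)^{2n}H(\rho_0)\ge e^{-3a\lambda n}H(\rho_0)$, which
exceeds $\epsilon$ if $a<1/9$ and $\epsilon$ is small. The KL bound and the two
$\mathrm{poly}(d)$ assertions of \cite{LS} are unaffected.
\end{remark}

\subsection{Contributions and relation to earlier work}

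The closest argument is the interpolation method of \cite{VW}, which gives a
differential inequality for $H$. To derive that inequality for
$\mathbf{sTULA}$, \cite{LS} inverts the map $x\mapsto x-t\hl(x)$ and propagates
pointwise bounds on the density and on two derivatives of its logarithm. It then
justifies a series of exchanges of derivatives and integrals. The same
differential inequality underlies the later tamed analyses \cite{LM,kTULA}, the
second of which obtains a better order in $\lambda$ for a different scheme. For
Lipschitz $h$, the method is carried out with weak solutions of the
Fokker--Planck equation in \cite{LZ}.

Our contribution is Proposition~\ref{prop:key}, a finite-step substitute for the
differential inequality, with the same constants. Its proof is about as long as
the formal computation in \cite{VW}, and it leaves no regularity to be checked
afterwards. We are not aware of an earlier statement of it, but its ingredients
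are known. They are the maximum entropy property of the Gaussian, Tweedie's
formula \cite{Efron}, and the relation between mean square error and Fisher
information \cite{Rioul}. Comparing a forward step with a Gaussian backward
kernel is familiar from diffusion models \cite{SD}. Entropy and potential energy
are treated separately for ULA in \cite{DMM}, and the closing use of Young's
inequality is that of \cite{VW}. Gaussian comparison and the trapezoidal rule
also appear in Bou-Rabee's discrete-time entropy analysis of a kinetic scheme
\cite{BR}.

For Theorem~\ref{thm:PI}, \cite{LS} adapts the escape-time estimates of Li and
Erdogdu \cite{LE} and needs $\beta$ of order $d^6$. We use instead the IMS
localization of the Witten Laplacian \cite{CFKS}, which is classical in
semiclassical analysis; see \cite{DL} for its use in high dimension. The
unstable direction at a saddle is singled out in a similar way in \cite{MS}. The
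proof of Corollary~\ref{cor:LSI} is the argument of Cattiaux, Guillin and Wu
\cite{CGW}, written for a quadratic weight. Theorem~\ref{thm:conv} follows the
perturbation strategy of \cite{Ma,LS}, with an explicit perturbation in place of
a smoothed convex extension.

\section{Moment bounds}\label{sec:mom}

In Sections~\ref{sec:mom}--\ref{sec:main} we assume A1, A3, A4 and
$\lambda\le\lambda_{\max}$.

\begin{lemma}\label{lem:drift}
For all $x\in\R^d$,
\begin{gather*}
|\hl(x)|\le a|x|+L/\sqrt\lambda,\qquad
|\hl(x)-h(x)|\le\sqrt\lambda\,|x|^{2l}\big(|h(x)|+a|x|\big),\\
|x-\lambda\hl(x)|^2\le(1-a\lambda)|x|^2+2\lambda(b+L^2).
\end{gather*}
\end{lemma}

\begin{proof}
Put $\omega=(1+\sqrt\lambda|x|^{2l})^{-1}$, so that
$\hl(x)=(1-\omega)ax+\omega h(x)$. The first two bounds follow from
$\omega|h(x)|\le L/\sqrt\lambda$ and $1-\omega\le\sqrt\lambda|x|^{2l}$. Being a
convex combination of $ax$ and $h(x)$, the drift satisfies
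$\langle\hl(x),x\rangle\ge a|x|^2-b$. Therefore
$|x-\lambda\hl(x)|^2\le(1-2a\lambda+2a^2\lambda^2)|x|^2+2\lambda(b+L^2)$, and
$2a\lambda\le1$ gives the third bound.
\end{proof}

\begin{lemma}\label{lem:mom}
For every $p\ge2$ and $n\ge0$,
\[
\|\theta_n\|_p^2\le\|\theta_0\|_p^2
+\frac2a\Big(b+L^2+\frac{p-1}{\beta}\|\xi_1\|_p^2\Big).
\]
\end{lemma}

\begin{proof}
We recall the smoothness inequality of $L^p$ (see \cite{Pinelis}): if
$Z,W\in L^p$ are independent and $\E W=0$, then
\begin{equation}\label{eq:smooth}
\|Z+W\|_p^2\le\|Z\|_p^2+(p-1)\|W\|_p^2 .
\end{equation}
To check it, assume $\|Z\|_p>0$ and let $F(t)=\E|Z+tW|^p\ge F(0)>0$. Then
$F'(0)=0$, and H\"older's inequality gives
$F''\le p(p-1)F^{1-2/p}\|W\|_p^2$. Hence $(F^{2/p})''\le2(p-1)\|W\|_p^2$, and we
integrate twice.

By \eqref{eq:smooth}, Lemma~\ref{lem:drift} and the triangle inequality in
$L^{p/2}$,
\[
\|\theta_{n+1}\|_p^2\le(1-a\lambda)\|\theta_n\|_p^2
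+2\lambda\Big(b+L^2+\frac{p-1}{\beta}\|\xi_1\|_p^2\Big).
\]
The claim follows by induction.
\end{proof}

\section{A one-step inequality for the KL divergence}\label{sec:key}

\begin{proposition}\label{prop:key}
Let $X,V$ be random vectors with finite moments of all orders, and let
$H(X)<\infty$. Let $\xi$ be a standard Gaussian vector independent of $(X,V)$.
For $\tau>0$, set
\[
Y=X-\tau V+\sigma\xi,\qquad\sigma^2=2\tau/\beta .
\]
Then $Y$ has a smooth positive density, and
\begin{equation}\label{eq:key}
H(Y)+\tfrac34\tau I(Y)\le H(X)+\beta\tau\,\E|V-h(Y)|^2+\beta\Rem,
\end{equation}
where
\[
\Rem=\E\Big[u(Y)-u(X)-\tfrac12\langle h(X)+h(Y),Y-X\rangle\Big]
+\tfrac\tau2\,\E\langle h(Y)-h(X),V\rangle .
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be the density of $\sigma\xi$ and $\mu$ that of $X$. The density of
$Y$ is $\rho(y)=\E\gamma(y-X+\tau V)$. It is positive, bounded and smooth,
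because $\gamma$ is positive and has bounded derivatives of all orders. Put
$s=(\nabla\log\rho)(Y)$. Since $\nabla\gamma(z)=-z\gamma(z)/\sigma^2$, Bayes'
rule gives Tweedie's formula
\begin{equation}\label{eq:tweedie}
\E[\sigma\xi\mid Y]=-\sigma^2s .
\end{equation}
In particular $s\in L^2$. As $u$ grows polynomially, $u(X)$ and $u(Y)$ are
integrable. As $\rho$ is bounded, $H(Y)<\infty$. So $\log\mu(X)$ and
$\log\rho(Y)$ are integrable, and
\begin{equation}\label{eq:split}
H(Y)-H(X)=\E[\log\rho(Y)-\log\mu(X)]+\beta\,\E[u(Y)-u(X)].
\end{equation}

\emph{Entropy.} Let $m(Y)=\E[X\mid Y]$. Given $(X,V)$, the vector $Y$ has
density $\gamma(\,\cdot-X+\tau V)$, whose value at $Y$ is $\gamma(\sigma\xi)$.
Integrating first over $Y$ and then over $X$,
\[
\E\,\frac{\rho(Y)\,\gamma(X-m(Y))}{\mu(X)\,\gamma(\sigma\xi)}
\le\iint\rho(y)\,\gamma(x-m(y))\,dx\,dy=1 .
\]
By Jensen's inequality the logarithm of this ratio has non-positive mean, that
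is,
\begin{equation}\label{eq:jensen}
\E[\log\rho(Y)-\log\mu(X)]\le\frac{\E|X-m(Y)|^2-\sigma^2d}{2\sigma^2}.
\end{equation}
Write $\bar V=\E[V\mid Y]$ and $\eta=\sigma\xi+\sigma^2s$. By
\eqref{eq:tweedie}, $\E[\eta\mid Y]=0$ and $X-m(Y)=\tau(V-\bar V)-\eta$.
Orthogonality and the independence of $V$ and $\xi$ give
\[
\E|\eta|^2=\sigma^2d-\sigma^4\E|s|^2,\qquad
\E\langle V-\bar V,\eta\rangle=\E\langle V,\eta\rangle
=\sigma^2\E\langle\bar V,s\rangle .
\]
Expanding the square in \eqref{eq:jensen}, we obtain
\begin{equation}\label{eq:entropy}
\E[\log\rho(Y)-\log\mu(X)]\le-\tau\,\E\langle\bar V+s/\beta,\,s\rangle
+\frac{\beta\tau}{4}\,\E|V-\bar V|^2 .
\end{equation}

\emph{Energy.} Substitute $Y-X=-\tau V+\sigma\xi$ in the definition of $\Rem$.
We have $\E\langle h(X),\xi\rangle=0$ by independence, and
$\frac12\E\langle h(Y),\sigma\xi\rangle=-\frac\tau\beta\E\langle h(Y),s\rangle$
by \eqref{eq:tweedie}. Hence
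\begin{equation}\label{eq:energy}
\E[u(Y)-u(X)]=-\tau\,\E\langle\bar V+s/\beta,\,h(Y)\rangle+\Rem .
\end{equation}

\emph{Conclusion.} Let $w=s+\beta h(Y)$ and $D=\bar V-h(Y)$. Then
$I(Y)=\E|w|^2/\beta$ and $\bar V+s/\beta=D+w/\beta$. Inserting
\eqref{eq:entropy} and \eqref{eq:energy} into \eqref{eq:split} gives
\[
H(Y)-H(X)\le-\tau I(Y)-\tau\,\E\langle D,w\rangle
+\frac{\beta\tau}4\,\E|V-\bar V|^2+\beta\Rem .
\]
Now \eqref{eq:key} follows from
$-\langle D,w\rangle\le|w|^2/(4\beta)+\beta|D|^2$ and
$\E|D|^2+\E|V-\bar V|^2=\E|V-h(Y)|^2$.
\end{proof}

\section{Proof of the sampling bound: Theorem \ref{thm:main}}\label{sec:main}

Fix $k\ge0$ and a Brownian motion $B$ independent of $\theta_k$. Set
\[
V=\hl(\theta_k),\qquad X_t=\theta_k-tV+\sqrt{2/\beta}\,B_t,\qquad0\le t\le\lambda .
\]
Then $X_0$ has law $\rho_k$ and $X_\lambda$ has law $\rho_{k+1}$. The only
property of $B$ that we use is that its increments are independent and Gaussian.

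\begin{lemma}\label{lem:error}
For $0\le t\le\lambda$, $\E|V-h(X_t)|^2\le\hat C\lambda$, with $\hat C$ as in
\eqref{eq:main}.
\end{lemma}

\begin{proof}
Below, $C$ depends only on $a,b,L,l$. Write $B_t=\sqrt t\,\xi$ with $\xi$
standard Gaussian, and let $Q=1+|\theta_k|+|\xi|/\sqrt\beta$.
Lemma~\ref{lem:drift}, A1 and $2l\ge1$ give
\[
|V-h(\theta_k)|\le C\sqrt\lambda\,Q^{4l},\qquad
|X_t-\theta_k|\le C\sqrt\lambda\,Q .
\]
On the segment from $\theta_k$ to $X_t$ we have $\|\nabla^2u\|\le CQ^{2l}$, so
$|h(X_t)-h(\theta_k)|\le C\sqrt\lambda\,Q^{4l}$ as well. Finally,
Lemma~\ref{lem:mom} with $p=8l$ and the bound $\|\xi\|_{8l}^2\le Cd$ give
$\E Q^{8l}\le C(1+\E|\theta_0|^{8l}+(d/\beta)^{4l})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $c=\frac32\alpha$. We may assume $H(\rho_0)<\infty$ and, by induction,
$H(\rho_k)<\infty$. Divide the step into $N$ pieces of length $\tau=\lambda/N$.
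For $j=0,\dots,N-1$ in turn, apply Proposition~\ref{prop:key} to $X=X_{j\tau}$
and $Y=X_{(j+1)\tau}$, always with the same $V$.

The first term of $\Rem$ is the error of the trapezoidal rule. So, with suprema
over the segment from $X$ to $Y$,
\[
|\Rem|\le\tfrac1{12}\,\E\big[|Y-X|^3\sup\|\nabla^3u\|\big]
+\tfrac\tau2\,\E\big[|V|\,|Y-X|\sup\|\nabla^2u\|\big].
\]
For every $p$, the norms $\|V\|_p$, $\|X\|_p$, $\|Y\|_p$ and
$\|Y-X\|_p/\sqrt\tau$ are bounded uniformly in $j$ and $N$. By A1 and H\"older's
inequality, $\beta|\Rem|\le C_*\tau^{3/2}$ with $C_*$ independent of $j$ and
$N$. Combining \eqref{eq:key}, \eqref{eq:lsi} and Lemma~\ref{lem:error} gives
\[
(1+c\tau)H(X_{(j+1)\tau})\le H(X_{j\tau})+c\tau F_N,\qquad
F_N:=\frac{\beta\hat C\lambda+C_*\sqrt{\lambda/N}}{c}.
\]
Subtract $(1+c\tau)F_N$ from both sides and iterate over $j$:
\[
H(\rho_{k+1})-F_N\le(1+c\lambda/N)^{-N}\big(H(\rho_k)-F_N\big).
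\]
The laws $\rho_k$ and $\rho_{k+1}$ do not depend on $N$. Letting $N\to\infty$,
\[
H(\rho_{k+1})-\frac{\beta\hat C\lambda}{c}\le
e^{-c\lambda}\Big(H(\rho_k)-\frac{\beta\hat C\lambda}{c}\Big),
\]
and iterating over $k$ proves \eqref{eq:main}. With the stated $\lambda$ and
with $n$ as in \eqref{eq:count}, each term in \eqref{eq:main} is at most
$\epsilon/2$. The last assertions follow by inserting the values of $\alpha$
from Corollary~\ref{cor:LSI} and Theorem~\ref{thm:conv}, which we now prove.
\end{proof}

\section{Proof of Theorem \ref{thm:PI}}\label{sec:PI}

The set $\Crit$ of critical points lies in $B(0,R)$. By A1, the number
$M=\max\{l^*,L(1+(R+1)^{2l})\}$ is a Lipschitz constant for $\nabla^2u$ on
$B(0,R+1)$. Define
\begin{equation}\label{eq:rdelta}
r=\frac{l^*}{2M},\qquad\delta=\inf\{|h(x)|:\dist(x,\Crit)\ge r/2\}.
\end{equation}
Then $\delta>0$, by compactness and because $|h|\ge c_H$ outside $B(0,R)$. For
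distinct $y,y'\in\Crit$, Taylor's formula and C4 give
$0=|h(y')-h(y)|\ge l^*|y'-y|-\frac M2|y'-y|^2$, so $|y'-y|\ge4r$. Thus the balls
$B(y,r)$, $y\in\Crit$, are disjoint and finite in number. On each of them,
$\|\nabla^2u-\nabla^2u(y)\|\le l^*/2$.

The quantity $\delta$ hides no new dependence on $u$. The threshold in \cite{LS}
involves a constant $C_c$ such that $|h|\ge C_c\dist(\cdot,\Crit)$ on $B(0,R)$,
and $\delta\ge\min\{c_H,C_cr/2\}$.

\begin{lemma}\label{lem:hardy}
For every compactly supported Lipschitz function $g$ and every unit vector $v$,
\[
\frac1\beta\int(\partial_vg)^2d\pb\ge
\int\Big(\frac\beta4(\partial_vu)^2-\frac12\partial_v^2u\Big)g^2\,d\pb .
\]
\end{lemma}

\begin{proof}
Expand $\int(\partial_vg-\frac\beta2g\,\partial_vu)^2d\pb\ge0$ and use the
integration by parts formula
$\int\partial_v(g^2)\,\partial_vu\,d\pb
=\int g^2\big(\beta(\partial_vu)^2-\partial_v^2u\big)d\pb$.
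\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Let $U=B(x^*,r)$. It suffices to show that $\int g^2d\pb\le(12/l^*)\Dir(g)$ for
$g\in C_c^\infty$ with $\int_Ug\,d\pb=0$. Indeed, for any $f\in C_c^\infty$, one
subtracts from $f$ its $\pb$-average over $U$, multiplies by cut-offs equal to
$1$ on $U$, and passes to the limit.

Let $\vartheta=\frac\pi2\min\{1,(2\dist(\cdot,\Crit)/r-1)_+\}$, and set
$g_1=g\cos\vartheta$ and $g_2=g\sin\vartheta$. Then $g_1$ vanishes outside the
balls $B(y,r)$, and $g_2$ vanishes where $\dist(\cdot,\Crit)\le r/2$. Since
$|\nabla\vartheta|\le4/r$,
\begin{equation}\label{eq:ims}
g_1^2+g_2^2=g^2,\qquad
\Dir(g_1)+\Dir(g_2)\le\Dir(g)+\frac{16}{\beta r^2}\int g^2d\pb .
\end{equation}

\emph{Near the minimizer.} On $U$ we have $\nabla^2u\ge\frac{l^*}2I_d$, so (F1)
gives $\int_Ug_1^2d\pb\le\int_Ug^2d\pb\le(2/l^*)\Dir(g)$.

\emph{Near the other critical points.} For $y\in\Crit\setminus\{x^*\}$, choose a
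unit vector $v$ with $\partial_v^2u(y)\le-l^*$. Then $\partial_v^2u\le-l^*/2$ on
$B(y,r)$. Applying Lemma~\ref{lem:hardy} to $g_1\mathbf 1_{B(y,r)}$ and summing
over $y$ gives $\int_{U^c}g_1^2d\pb\le(4/l^*)\Dir(g_1)$.

\emph{Away from the critical points.} Where $g_2\ne0$ we have $|h|\ge\delta$, so
C2 gives $\Delta u\le C'd(1+\delta)|h|^2/\delta^2$. As $\beta\ge\beta_0$, it
follows that $\frac\beta4|h|^2-\frac12\Delta u\ge l^*/4$ there. Summing
Lemma~\ref{lem:hardy} over an orthonormal basis gives
$\int g_2^2d\pb\le(4/l^*)\Dir(g_2)$.

Adding the three bounds and using \eqref{eq:ims},
\[
\int g^2d\pb\le\frac6{l^*}\Dir(g)+\frac{64}{l^*\beta r^2}\int g^2d\pb .
\]
The last coefficient is at most $1/2$, which proves the claim.
\end{proof}

\section{Proof of Corollary \ref{cor:LSI}}

By A3, $\pb$ has Gaussian tails and $|h(x)|\ge a$ for $|x|\ge1+\sqrt{b/a}$. So
Theorem~\ref{thm:PI} applies. Let $g$ be smooth and constant outside a compact
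set, with $\int g^2d\pb=1$, and let $\nu=g^2\pb$. Integration by parts and
Young's inequality give
\[
\int\big(\beta\langle x,h\rangle-d\big)\,d\nu
=2\int g\langle x,\nabla g\rangle\,d\pb
\le\frac{a\beta}2\int|x|^2d\nu+\frac2a\Dir(g).
\]
By A3, $\beta\int|x|^2d\nu\le2(\beta b+d)/a+4\Dir(g)/a^2$. This bound also
covers $\nu=\pb$, by taking $g=1$. Coupling $\nu$ and $\pb$ independently, we get
\[
\beta W_2^2(\nu,\pb)\le\frac{8(\beta b+d)}a+\frac8{a^2}\Dir(g).
\]
Since $I(\nu)=4\Dir(g)$, (F3) and Young's inequality yield
\[
\Ent(g^2)\le2\Dir(g)+\frac{1+K}2\,\beta W_2^2(\nu,\pb)
\le\Gamma_1\Dir(g)+\Gamma_2\int g^2d\pb,
\]
where $\Gamma_1=2+4(1+K)/a^2$ and $\Gamma_2=4(1+K)(\beta b+d)/a$. The inequality
between the outer terms is homogeneous, so it holds without normalizing $g$.
Apply it to $g=f-\int f\,d\pb$ with $f\in C_c^\infty$. By (F4) and
Theorem~\ref{thm:PI},
\[
\Ent(f^2)\le\Gamma_1\Dir(f)+(\Gamma_2+2)\Var(f)
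\le\Big(\Gamma_1+\frac{12(\Gamma_2+2)}{l^*}\Big)\Dir(f).
\]
This is $\mathrm{LSI}(\alpha)$ with the stated $\alpha$. Finally,
$1/\alpha=O(\beta)$ because $\beta\ge\beta_0\ge(l^*+2C'd)/\delta^2$. \qed

\section{Convexity at infinity: proof of Theorem \ref{thm:conv}}\label{sec:conv}

Letting $y\to x$ in \eqref{eq:conv} shows that $\nabla^2u(x)\ge\phi(|x|)I_d$,
where $\phi(t)=2c_1t^{q_1}-2c_2t^{q_2}-c_3$ tends to $+\infty$. Put
$m=2(1-\min\phi)>0$, and choose $S>0$ such that $\phi\ge m+1$ on $[S/2,\infty)$.
Consider
\[
\psi(x)=-mS^2e^{-|x|^2/(2S^2)} .
\]
With $z=|x|^2/S^2$,
\[
\nabla^2\psi(x)=me^{-z/2}\big(I_d-xx^\top/S^2\big)\ge me^{-z/2}(1-z)\,I_d .
\]
The factor $e^{-z/2}(1-z)$ is at least $1/2$ for $z\le1/4$, and at least $-1$
for all $z\ge0$. Hence $\nabla^2(u+\psi)\ge I_d$ both for $|x|\le S/2$ and for
$|x|\ge S/2$. By (F1), the Gibbs measure of $u+\psi$ satisfies
$\mathrm{LSI}(1)$. By (F2), $\pb$ satisfies $\mathrm{LSI}(e^{-\kappa\beta})$ with
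$\kappa=mS^2$. \qed

\end{document}
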